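\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

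\begin{document}

\title[Averaging for an arbitrary incompressible drift]{Averaging principle for diffusions with an arbitrary incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniformly elliptic diffusion in $\R^n$ whose drift has a large incompressible part. Apart from a confinement condition at infinity, nothing is assumed about the orbits of this part. We prove that its first integrals, evaluated along the diffusion, converge in law from every starting point outside a polar set. The main tool is a capacitary maximal inequality with respect to the amplitude of the drift. In the plane there is no exceptional point, the limit is a Feller diffusion, and we determine its state space for every Lipschitz Hamiltonian. In dimension three or more, every compact polar set is exceptional for some smooth drift, so the first result is optimal.
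\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the starting points from which the averaging principle holds for a random perturbation of an incompressible flow, when the structure of the flow is unknown.

\medskip
Perturb the equation $\dot x=v(x)$ in $\R^n$, $n\ge2$, by a drift of size $\al$ and a noise of size $\sqrt\al$. At times of order $1/\al$ the perturbed motion is a solution $Y^\al$ of
\begin{equation}\label{eq:sde}
dY_t=\frac1\al v(Y_t)\,dt-e(Y_t)\,dt+\sqrt2\,\sigma(Y_t)\,dB_t .
\end{equation}
We assume that $v$ preserves a measure $\mu$. If $G$ is a first integral, that is $v\cdot\nabla G=0$, the singular term is absent from It\^o's formula for $G(Y^\al)$. The averaging principle asserts that $G(Y^\al)$ converges in law as $\al\to0$. In the model case $n=2$, $v=\nabla^\perp H$, one follows the projection $\pi_H(Y^\al)$ on the space $\Gamma_H$ of connected level sets of $H$.

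\medskip
Earlier results are of two kinds. Those of the first kind allow a fixed starting point and require a precise description of the flow. Freidlin and Wentzell \cite{FW94,FW12} treated Hamiltonians with finitely many nondegenerate critical points and obtained a diffusion on a graph. Their theorem was extended to a general drift and noise by Zhu \cite{Zh}, to a Hamiltonian with a flat region by Sowers \cite{So}, to flows on the torus with an ergodic component by Dolgopyat and Koralov \cite{DK}, and to certain systems in higher dimension in \cite{FW04}. A PDE approach is due to Ishii and Souganidis \cite{IS}.

Results of the second kind were initiated by Barret and von Renesse \cite{BvR}, who proposed to describe the limit by restricting a Dirichlet form to the functions on $\Gamma_H$. Their Theorem 3.11 allows degenerate Hamiltonians of class $C^2$. It requires a supermedian measure with density constant on the connected level sets, and initial laws with densities in $L^2$. Barret and Raimond \cite{BR} pointed out a gap in its proof and gave a corrected theorem on manifolds, in which the ergodic decomposition of the flow is assumed to factor through a continuous map onto a metric space. Franke and Sheu \cite{FS} consider a general incompressible $C^1$ field on a compact manifold and study the limit process through the convergence of the resolvents in $H^1$. The r\^ole of the first integrals of class $H^1$ in such limits is known from \cite{BGW,BHN,CKRZ}; an example in \cite{SW} shows that they can all be constant although a nonconstant continuous first integral exists. Convergence in $L^2$ or $H^1$ says nothing by itself about a process started from a point.

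\medskip
We remove the restrictions of both kinds. The field $v$ is only locally bounded, the drift $e$ is any bounded Borel field, and no supermedian measure is needed. We prove the following.

\begin{itemize}
\item In every dimension, for any sequence $G$ of first integrals in $H^1_{\rm loc}$, the process $G(Y^\al)$ converges in law from every point outside a polar set. If $G$ generates all first integrals, the limit is the Markov process of the restricted Dirichlet form (Theorem \ref{th:main}).
\item In the plane, the projection of $Y^\al$ on the space defined by the continuous first integrals converges from \emph{every} point to a Feller diffusion (Theorem \ref{th:plane}). In particular $\pi_H(Y^\al)$ always converges, whatever the critical set of $H$. We give a necessary and sufficient condition for the limit to be a diffusion on $\Gamma_H$, and we compute the gluing conditions (Theorems \ref{th:rigid} and \ref{th:gen}).
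\item For $n\ge3$ the exceptional set cannot be made smaller. For every compact polar set there are a smooth field and a smooth first integral for which convergence fails at each point of the set (Theorem \ref{th:sharp}).
\end{itemize}
We do not treat degenerate noise, and we obtain no rate of convergence.

\medskip
The main new ingredient is a maximal inequality (Proposition \ref{prop:max}). It bounds, in the sense of capacity, the supremum over $\al$ of the resolvents of \eqref{eq:sde}. It rests on a simple fact: the product of the solution operators for the drifts $\ka v$ and $-\ka' v$ is a convex combination of these two operators. This allows us to use the classical linearization argument of Kolmogorov and Seliverstov, which Stein \cite{St} applied to maximal ergodic theorems. The other tools are known. They are Nash's bound \cite{Na}, which is insensitive to an incompressible drift, and the Lyons--Zheng decomposition \cite{LZ}. In the plane we also use Lebesgue's oscillation lemma, whose application to incompressible drifts we take from \cite{SSSZ,SVZ}.

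\medskip
Section \ref{sec:setting} contains the assumptions and defines the limiting form and the orbit space. The general convergence theorem is proved in Section \ref{sec:conv}, and its planar version in Section \ref{sec:2d}. Section \ref{sec:iden} identifies the limit of a planar Hamiltonian system. The examples in higher dimension are constructed in Section \ref{sec:sharp}.

\section{Diffusions with a fast incompressible drift}\label{sec:setting}

\subsection{Properties of the process}

The following assumptions are in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The $n\times n$ matrix $\sigma$ is bounded and Lipschitz, $a=\sigma\sigma^*$ is uniformly elliptic, and $e$ is bounded and Borel.
\item The field $v$ is Borel and locally bounded. There is a Lipschitz function $h$, bounded above and below by positive constants, such that $\nabla\cdot(hv)=0$ in the sense of distributions.
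\item There is a $C^2$ function $W\ge1$, tending to infinity at infinity, such that $v\cdot\nabla W=0$ a.e.\ and $|\nabla W|+|\nabla^2W|\le CW$.
\end{enumerate}
\end{assumption}

\begin{remark}
Let $n=2$, $h=1$ and $v=\nabla^\perp H$, where $H$ is locally Lipschitz and tends to infinity. Condition (3) holds as soon as $H$ is $C^2$ outside a compact set, with $|\nabla H|+|\nabla^2H|\le CH$ there. Take for $W$ a function of $H$ which is constant on a large sublevel set and equal to $H$ near infinity. This includes the case of bounded second derivatives considered in \cite{BvR}, since then $|\nabla H|^2\le C(H-\min H)$.
\end{remark}

Put $d\mu=h\,dx$. The scalar product $\bra{\cdot,\cdot}$ and the norms $\|\cdot\|_p$ refer to $\mu$. The generator of \eqref{eq:sde} is
\[
L_\al f=\frac1h\nabla\cdot(ha\nabla f)+b\cdot\nabla f+\frac1\al v\cdot\nabla f,
\qquad b=-e-\frac1h\nabla\cdot(ha),
\]
and $b$ is bounded. By Girsanov's theorem, \eqref{eq:sde} has a solution up to explosion, unique in law. Since $L_\al W\le CW$, the process $e^{-Ct}W(Y^\al_t)$ is a local supermartingale. Hence there is no explosion, and
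\begin{equation}\label{eq:confine}
\PP_x\Big(\sup_{t\le T}W(Y^\al_t)\ge\ell\Big)\le e^{CT}W(x)/\ell ,
\end{equation}
with $C$ independent of $\al$ and $v$. We write $P^\al_t$ for the transition semigroup.

A set is \emph{polar} if its $H^1$-capacity is zero, and q.e.\ means outside a polar set. We use the following facts \cite[Sections 2.1, 2.2 and 4.2]{FOT}.
\begin{itemize}
\item A function in $H^1_{\rm loc}$ has a Borel quasi-continuous version, unique q.e. We always use this version. A sequence converging in $H^1$ has a subsequence converging q.e.
\item A Borel set is polar if and only if it is null for every positive Radon measure $\gamma\in H^{-1}$. Such a measure acts on $H^1$ by integration, and is said to have finite energy.
\item If $u\in H^1$, then for q.e.\ starting point $u$ is a.s.\ continuous along the paths of the symmetric diffusion generated by $h^{-1}\nabla\cdot(ha\nabla\,)$.
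\end{itemize}
By Girsanov's theorem and localization, the last property passes to $Y^\al$, with an exceptional set independent of $\al$ and $e$.

\subsection{Projected Dirichlet form}

A \emph{first integral} is a function $u\in H^1_{\rm loc}$ with $v\cdot\nabla u=0$ a.e. We set
\[
\cF=\{u\in H^1(\R^n):\ v\cdot\nabla u=0\text{ a.e.}\},\qquad
\cH=\text{closure of $\cF$ in $L^2(\mu)$}.
\]
The space $\cF$ is closed in $H^1$. By the chain rule it is stable under composition with Lipschitz functions vanishing at $0$, and $\cF\cap L^\infty$ is an algebra. It contains $\chi(W)u$ whenever $u$ is a first integral and $\chi$ is Lipschitz with compact support. By truncation, each element of $\cH\cap L^\infty$ is the $L^2$-limit of a uniformly bounded sequence in $\cF$. Consequently $fg\in\cH$ for $f\in\cH\cap L^\infty$ and $g\in\cH$.

For $f,g\in H^1$ and $\la>0$ let
\begin{gather*}
E^0(f,g)=\int a\nabla f\cdot\nabla g\,d\mu,\qquad E(f,g)=E^0(f,g)-\bra{b\cdot\nabla f,g},\\
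(f,g)_\la=E^0(f,g)+\la\bra{f,g},\qquad [f]_\la=(f,f)_\la^{1/2}.
\end{gather*}
There is $\la_0$ such that $E_\la=E+\la\bra{\cdot,\cdot}$ is coercive on $H^1$ for $\la\ge\la_0$. Thus $(E,\cF)$ is a closed form on $\cH$, bounded from below. We denote its semigroup by $T_t$. For $f\in L^2$ and $\la\ge\la_0$, let $U_\la f$ be the element of $\cF$ such that
\[
E_\la(U_\la f,\psi)=\bra{f,\psi}\qquad\text{for all }\psi\in\cF .
\]
On $\cH$ this is the resolvent of $T_t$. When $b$ is replaced by $0$ we write $R_\la$ for $U_\la$, and every $\la>0$ is allowed.

\subsection{Orbit space}\label{sec:orbit}

\begin{definition}
Let $\cA=\cF\cap C_c(\R^n)$. The \emph{orbit space} $\Gamma$ is the quotient of $\R^n$ in which two points are identified when no function of $\cA$ separates them. The projection is denoted by $\pi$.
\end{definition}

Let $(G_k)_{k\ge1}$ be uniformly dense in $\cA$. The map $(W,G_1,G_2,\dots)$ is continuous and proper, and it has the same fibres as $\pi$. It therefore identifies $\Gamma$ with a closed, locally compact subset of $\R^\N$. We do not distinguish a function $f$ on $\Gamma$ from $f\circ\pi$. By the Stone--Weierstrass theorem, $\cA$ is dense in $C_0(\Gamma)$.

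Let $H:\R^n\to\R^d$ be continuous and proper, with components that are first integrals. Let $\pi_H:\R^n\to\Gamma_H$ be the projection on the space of connected components of its level sets. This is the state space used in \cite{BvR}. A component $\cC$ of the compact set $H^{-1}(m)$ has arbitrarily small open neighbourhoods $\cU$ with $\partial\cU\cap H^{-1}(m)=\varnothing$. For small $\delta>0$ the function
\begin{equation}\label{eq:bump}
\one_{\cU}\,\big(1-|H-m|/\delta\big)^+
\end{equation}
belongs to $\cA$ and equals $1$ on $\cC$. Hence $\pi_H=\varrho\circ\pi$ for a continuous map $\varrho:\Gamma\to\Gamma_H$. In particular, convergence in law of $\pi(Y^\al)$ implies that of $\pi_H(Y^\al)$.

\section{Convergence of the process}\label{sec:conv}

For $0<t_1<\dots<t_m$ and $f_1,\dots,f_m\in\cH\cap L^\infty$ we write
\begin{equation}\label{eq:g}
\begin{aligned}
g^\al(x)&=\EE_x\big[f_1(Y^\al_{t_1})\cdots f_m(Y^\al_{t_m})\big],\\
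g&=T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_m-t_{m-1}}f_m)\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:main}
Let $G=(G_k)_{k\ge0}$ be a sequence of first integrals with $G_0=W$. There is a polar set $N$, independent of $e$, such that the following holds for every $x\notin N$ as $\al\to0$.
\begin{enumerate}
\item Under $\PP_x$, the process $G(Y^\al)$ converges in law in $C([0,\infty),\R^\N)$ to a process $Z$.
\item For every choice of times and functions in \eqref{eq:g}, $g^\al(x)$ converges to $\tilde g(x)$. Here $\tilde g$ is a quasi-continuous version of $g$ which depends only on $g$.
\item If every element of $\cF$ is a.e.\ equal to a Borel function of $G$, then $\cH=L^2(G_*\mu)$ and $Z$ is a Markov process with transition semigroup $T_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
By dominated convergence, $G(Y^\al)$ converges for every initial law that does not charge polar sets. The theorem applies to $\pi(Y^\al)$ and $\pi_H(Y^\al)$ by Section \ref{sec:orbit}. The hypothesis of (3) holds if $(G_k)_{k\ge1}$ is dense in $\cF$. Some hypothesis of this kind is needed, also in \cite[Theorem 5.5]{BvR}: for $v=0$ every function is a first integral, and a function of a diffusion is in general not Markov.
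\end{remark}

\subsection{Uniform estimates}\label{sec:unif}

We first reduce to a bounded field. For $\ell\in\N$ let $v_\ell=\theta_\ell(W)v$. Here $\theta_\ell$ is smooth, strictly positive, equal to $1$ on $[0,\ell]$, and decreases fast enough for $v_\ell$ to be bounded. The field $v_\ell$ satisfies Assumptions \ref{ass} with the same $h$ and $W$. It has the same first integrals as $v$, hence the same $\cF$, $T_t$ and $\Gamma$. By \eqref{eq:confine},
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{the laws on $[0,T]$ of the solutions for $v$ and for $v_\ell$, started at $x$, differ by at most $2e^{CT}W(x)/\ell$ in total variation, for all $\al$.}
\end{equation}
Until the proof of Theorem \ref{th:main} we assume that $v$ is bounded.

The form $V(f,g)=\bra{v\cdot\nabla f,g}$ is then continuous on $H^1$, and antisymmetric because $\nabla\cdot(hv)=0$. Therefore
\begin{equation}\label{eq:V}
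V(f,f)=V(f,f^\pm)=0,\qquad V(f,g)=0\ \text{ if $f\in\cF$ or $g\in\cF$}.
\end{equation}
For fixed $\al$ the following facts are classical. They follow from the $W^{2,p}$ theory and the It\^o--Krylov formula \cite{Kr1,Kr2}. The semigroup $P^\al_t$ is strong Feller and extends to the $L^2$-semigroup of the form $E-\al^{-1}V$ on $H^1$. Let $X^\al$ be the process obtained by taking $b=0$, with semigroup $Q^\al_t$ and resolvent $R^\al_\la$. The measure $\mu$ is invariant for $X^\al$, and the dual process is obtained by changing $v$ into $-v$. For $f\in L^2\cap L^\infty$, the function $u=R^\al_\la f$ is continuous and is the unique solution in $H^1$ of
\begin{equation}\label{eq:res}
(u,\psi)_\la-\al^{-1}V(u,\psi)=\bra{f,\psi}\qquad\text{for all }\psi\in H^1 .
\end{equation}

\begin{lemma}\label{lem:unif}
The following holds with constants independent of $\al$ and $v$.
\begin{enumerate}
\item[(a)] Add to the drift in \eqref{eq:sde} a field bounded by $\beta$. The new law on $[0,t]$ has a density with respect to the old one, with second moment at most $e^{C\beta^2t}$. The two laws differ by at most $C\beta\sqrt t$ in total variation.
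\item[(b)] $\|Q^\al_tf\|_\infty\le Ct^{-n/2}\|f\|_1$ and $\|P^\al_tf\|_\infty\le Ce^{Ct}t^{-n/4}\|f\|_2$.
\item[(c)] If $(f_j)$ is uniformly bounded and $\|f_j\|_2\to0$, then $\sup_\al\|R^\al_\la f_j\|_\infty\to0$ for each $\la>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Girsanov's theorem. The total variation is at most the smaller of $2$ and $(e^{C\beta^2t}-1)^{1/2}$.

For (b), $Q^\al_t$ is a contraction of $L^1$, and $\frac d{dt}\|Q^\al_tf\|_2^2=-2E^0(Q^\al_tf,Q^\al_tf)$ by \eqref{eq:V}. Nash's inequality $\|u\|_2^{2+4/n}\le CE^0(u,u)\|u\|_1^{4/n}$ gives $\|Q^\al_t\|_{1\to2}\le Ct^{-n/4}$. The same bound for the dual semigroup yields the first estimate. The second follows because $|P^\al_tf|^2\le e^{Ct}Q^\al_t(f^2)$, by (a) and the Cauchy--Schwarz inequality.

Finally, (b) gives $\|R^\al_\la f\|_\infty\le\delta\|f\|_\infty+C\la^{-1}\delta^{-n/4}\|f\|_2$ for every $\delta>0$. This proves (c).
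\end{proof}

\subsection{Convergence of the semigroups}

The next result is essentially known; see \cite{BGW,BHN} and \cite[Theorem 1]{FS}. We recall the proof.

\begin{proposition}\label{prop:L2}
For $f\in L^2$ and $\la\ge\la_0$, $(\la-L_\al)^{-1}f\to U_\la f$ in $H^1$. Likewise $R^\al_\la f\to R_\la f$ in $H^1$ for $\la>0$. For $f\in\cH$, $P^\al_tf\to T_tf$ in $L^2$, locally uniformly in $t\ge0$.
\end{proposition}

\begin{proof}
The function $u^\al=(\la-L_\al)^{-1}f$ satisfies $E_\la(u^\al,\psi)-\al^{-1}V(u^\al,\psi)=\bra{f,\psi}$ for all $\psi\in H^1$. The choice $\psi=u^\al$ shows that $(u^\al)$ is bounded in $H^1$. Let $u$ be a weak limit point. Multiplying the equation by $\al$ gives $V(u,\cdot)=0$, so $u\in\cF$. Taking $\psi\in\cF$ then gives $u=U_\la f$. Moreover $E_\la(u^\al,u^\al)=\bra{f,u^\al}\to\bra{f,u}=E_\la(u,u)$, so the convergence is strong by coercivity. The same proof applies to $R^\al_\la$. The last assertion is the Trotter--Kato theorem \cite[Theorem 1.6.1]{EK}, applied with the inclusion of $\cH$ in $L^2$.
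\end{proof}

\subsection{A maximal inequality}

Fix $\la>0$ and a Borel set $A$, possibly empty. Equip
\[
H^1_A=\{u\in H^1:\ u=0\text{ a.e.\ on }A\}
\]
with the scalar product $(\cdot,\cdot)_\la$. Define a bounded skew-adjoint operator $K$ on this Hilbert space by $(Kf,\psi)_\la=V(f,\psi)$, and set
\[
J_\ka=(1-\ka K)^{-1},\qquad\ka\in\R .
\]
Then $J_\ka^*=J_{-\ka}$. For $\ka,\ka'>0$ we have
\begin{equation}\label{eq:convex}
J_\ka J_{-\ka'}=\frac{\ka J_\ka+\ka'J_{-\ka'}}{\ka+\ka'},
\end{equation}
because $\ka(1+\ka'K)+\ka'(1-\ka K)=\ka+\ka'$.

For a measure $\gamma$ of finite energy let $I_\la(\gamma)=\sup\{\int|\psi|\,d\gamma:\ \psi\in H^1,\ [\psi]_\la\le1\}$. This is the norm of $\gamma$ dual to $[\cdot]_\la$. Since $L^2$ is dense in $H^{-1}$ and $f\in L^2$ has dual norm at most $\la^{-1/2}\|f\|_2$, we have $I_\la(\gamma)\to0$ as $\la\to\infty$.

\begin{proposition}\label{prop:max}
For every $w\in H^1_A$ and every measure $\gamma$ of finite energy,
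\[
\int\sup_{\ka\in\mathbb Q,\ \ka>0}|J_\ka w|\,d\gamma\le4\,[w]_\la\,I_\la(\gamma).
\]
\end{proposition}

\begin{proof}
Fix $\ka_1,\dots,\ka_m>0$ and let $M=\max_jJ_{\ka_j}w$. Split $\{M>0\}$ into disjoint Borel sets $S_j$ such that $M=J_{\ka_j}w$ on $S_j$. Define $p_j\in H^1_A$ by
\[
(p_j,\psi)_\la=\int_{S_j}\psi\,d\gamma\qquad\text{for all }\psi\in H^1_A .
\]
Put $q_j=J_{-\ka_j}p_j$, $p=\sum p_j$ and $q=\sum q_j$. Then $[p]_\la\le I_\la(\gamma)$ and
\begin{equation}\label{eq:lin}
\int M^+d\gamma=\sum_j(J_{\ka_j}w,p_j)_\la=(w,q)_\la .
\end{equation}

The function $q_j$ satisfies $(q_j,\psi)_\la+\ka_jV(q_j,\psi)=\int_{S_j}\psi\,d\gamma$. Taking $\psi=q_j^-$ and using \eqref{eq:V}, we get $-[q_j^-]_\la^2\ge0$. Thus $q_j\ge0$, and $(p_i,q_j)_\la\ge0$ for all $i,j$. By \eqref{eq:convex},
\[
(q_i,q_j)_\la=(J_{\ka_j}J_{-\ka_i}p_i,p_j)_\la
=\frac{\ka_j(p_i,q_j)_\la+\ka_i(q_i,p_j)_\la}{\ka_i+\ka_j}
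\le(p_i,q_j)_\la+(q_i,p_j)_\la .
\]
Summing over $i$ and $j$ gives $[q]_\la^2\le2(p,q)_\la$, hence $[q]_\la\le2[p]_\la$. So \eqref{eq:lin} is at most $2[w]_\la I_\la(\gamma)$. Apply this to $w$ and to $-w$, add, and let the finite set of values of $\ka$ increase to the positive rationals.
\end{proof}

\begin{proposition}\label{prop:qe}
There is a polar set $N_0$ such that $R^\al_\la f(x)$ converges as $\al\to0$ for all $x\notin N_0$, all integers $\la\ge1$ and all $f\in L^2\cap L^\infty$. The limit $\bar R_\la f$ is a quasi-continuous version of $R_\la f$.
\end{proposition}

\begin{proof}
Fix $f$ and $\la$, take $A=\varnothing$, and define $w\in H^1$ by $(w,\cdot)_\la=\bra{f,\cdot}$. By \eqref{eq:res}, $R^\al_\la f=J_{1/\al}w$. Moreover $R_\la f$ is the orthogonal projection of $w$ on $\ker K=\cF$. The orthogonal complement of $\ker K$ is the closure of the range of $K$. We can therefore write $w=R_\la f+Kz+r$ with $[r]_\la$ as small as we wish, and then
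\[
J_\ka w-R_\la f=\ka^{-1}(J_\ka z-z)+J_\ka r .
\]
Let $\gamma$ have finite energy, and let $\ka\to\infty$ through the rationals. By Proposition \ref{prop:max}, the first term on the right tends to $0$ $\gamma$-a.e., and
\[
\int\limsup_\ka|J_\ka w-R_\la f|\,d\gamma\le4[r]_\la I_\la(\gamma).
\]
The left side is thus zero for every $\gamma$. Hence $R^\al_\la f\to R_\la f$ q.e.\ along rational $\al$. The restriction to rationals can be dropped, since $\al\mapsto R^\al_\la f(x)$ is continuous by Lemma \ref{lem:unif}(a).

Choose a countable subset of $L^2\cap L^\infty$ such that every $f\in L^2\cap L^\infty$ is the $L^2$-limit of a uniformly bounded sequence from it. Let $N_0$ be the union of the exceptional sets for these functions and all integers $\la\ge1$. By Lemma \ref{lem:unif}(c), the convergence outside $N_0$ extends to all $f$. The limit equals $R_\la f$ q.e.\ by the first part of the proof.
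\end{proof}

\subsection{Convergence of finite dimensional marginals}

\begin{proposition}\label{prop:fdd}
With the notation \eqref{eq:g}, $g^\al\to g$ in $L^2$ and
\begin{equation}\label{eq:key}
\lim_{\la\to\infty}\limsup_{\al\to0}\|g^\al-\la R^\al_\la g\|_\infty=0 .
\end{equation}
Consequently assertion (2) of Theorem \ref{th:main} holds for $x\notin N_0$.
\end{proposition}

\begin{proof}
By the Markov property, $g^\al$ is given by the formula for $g$ with $P^\al$ in place of $T$. Multiplication by $f_i$ preserves $\cH$, so Proposition \ref{prop:L2} and induction give $g^\al\to g$ in $L^2$.

Let $t=t_1/2$. In the same way $g^\al=P^\al_t\psi^\al$, where $\psi^\al$ converges in $L^2$ to some $\psi\in\cH$. The functions $g^\al$ are uniformly bounded. By Lemma \ref{lem:unif}(a) and (b),
\begin{align*}
\|Q^\al_sg^\al-g^\al\|_\infty
&\le\|Q^\al_sg^\al-P^\al_sg^\al\|_\infty+\|P^\al_t(P^\al_s\psi^\al-\psi^\al)\|_\infty\\
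&\le C\sqrt s+C\|P^\al_s\psi^\al-\psi^\al\|_2 .
\end{align*}
The last norm converges to $\|T_s\psi-\psi\|_2$, locally uniformly in $s$. Integrating against $\la e^{-\la s}ds$, we obtain for every $s_0>0$
\[
\limsup_{\al\to0}\|\la R^\al_\la g^\al-g^\al\|_\infty
\le C\sqrt{s_0}+C\sup_{s\le s_0}\|T_s\psi-\psi\|_2+Ce^{-\la s_0}.
\]
For fixed $\la$, $\|R^\al_\la(g^\al-g)\|_\infty\to0$ by Lemma \ref{lem:unif}(c). Letting $\la\to\infty$ and then $s_0\to0$ proves \eqref{eq:key}.

By \eqref{eq:key} and Proposition \ref{prop:qe}, $g^\al(x)$ is Cauchy for $x\notin N_0$. Its limit $\tilde g$ is the uniform limit outside $N_0$ of the quasi-continuous functions $\la\bar R_\la g$. So $\tilde g$ is quasi-continuous and depends only on $g$. It equals $g$ a.e.\ because $g^\al\to g$ in $L^2$.
\end{proof}

\subsection{Convergence in law}

We prove tightness separately at positive times and at time zero.

\begin{lemma}\label{lem:positive}
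Let $u\in\cF$, $0<s<T$ and $\eta>0$. Then
\[
\lim_{\delta\to0}\ \sup_{\al,x}\ \PP_x\Big(\sup_{t,t'\in[s,T],\ |t-t'|\le\delta}|u(X^\al_t)-u(X^\al_{t'})|>\eta\Big)=0 .
\]
\end{lemma}

\begin{proof}
The law of $X^\al_s$ is bounded by $Cs^{-n/2}\mu$. It is therefore enough to prove the estimate for $s=0$ under the stationary $\sigma$-finite measure $\PP_\mu$. We drop the index $\al$.

For a vector field $\Phi\in L^2$ let $M^\Phi_t=\sqrt2\int_0^t\Phi(X_r)\cdot\sigma(X_r)\,dB_r$. Let $\hat M^\Phi$ be the same integral for the reversed process $X_{T-\cdot}$, which is the diffusion with fast field $-v$. By stationarity and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:bdg}
\EE_\mu\sup_{t\le T}|M^\Phi_t|^2\le CT\|\Phi\|_2^2,\qquad
\EE_\mu\sup_{t\le r\le t+\delta}|M^\Phi_r-M^\Phi_t|^4\le C\delta^2\|\Phi\|_4^4,
\end{equation}
and likewise for $\hat M^\Phi$. For $\phi\in C_c^\infty$, It\^o's formula in the two directions of time gives the decomposition of \cite{LZ}:
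\[
\phi(X_t)-\phi(X_0)=\tfrac12M^{\nabla\phi}_t-\tfrac12\big(\hat M^{\nabla\phi}_T-\hat M^{\nabla\phi}_{T-t}\big)+\frac1\al\int_0^tv\cdot\nabla\phi(X_r)\,dr .
\]
Let $\phi\to u$ in $H^1$ with $\al$ fixed. Each term converges in $L^2(\PP_\mu)$, and the last one tends to $0$. By continuity of the paths, the identity holds for $u$ at all times, without the last term.

Now write $\nabla u=\Phi_1+\Phi_2$, with $\Phi_1\in L^2\cap L^\infty$ and $\|\Phi_2\|_2\le\eps$. Cutting $[0,T]$ into intervals of length $\delta$ and using \eqref{eq:bdg}, we bound the measure of the event by
\[
CT\eta^{-4}\delta\|\Phi_1\|_4^4+CT\eta^{-2}\eps^2 .
\]
This bound does not depend on $\al$. Let $\delta\to0$, then $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $u\in\cF$. For q.e.\ $x$ and all $\eta>0$,
\begin{equation}\label{eq:zero}
\lim_{s\to0}\ \sup_\al\ \PP_x\Big(\sup_{t\le s}|u(X^\al_t)-u(x)|>\eta\Big)=0 .
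\end{equation}
\end{lemma}

\begin{proof}
Fix rationals $c$ and $\eta>0$ and an integer $\ell$. Let $A=\{|u-c|\ge2\eta\}$ and $\phi=\chi(W)\xi(u-c)$. Here $\chi$ and $\xi$ are compactly supported Lipschitz functions with values in $[0,1]$, $\chi=1$ on $[0,\ell]$, $\xi=1$ on $[-\eta,\eta]$, and $\xi=0$ outside $(-2\eta,2\eta)$. Then $\phi\in\cF\cap H^1_A$. Define
\[
\tau=\inf\Big\{t:\int_0^t\one_A(X^\al_r)\,dr>0\Big\},\qquad
y^\al(x)=\EE_x\int_0^\tau\la e^{-\la t}\phi(X^\al_t)\,dt .
\]
Clearly $y^\al(x)\le1-\EE_xe^{-\la\tau}$.

The function $y^\al$ is the decreasing limit, as $j\to\infty$, of the continuous functions $y_j$ obtained by killing $X^\al$ at rate $j\one_A$. By the Feynman--Kac formula,
\[
(y_j,\psi)_\la+j\bra{\one_Ay_j,\psi}-\al^{-1}V(y_j,\psi)=\la\bra{\phi,\psi}\qquad\text{for all }\psi\in H^1 .
\]
Taking $\psi=y_j$ shows that $[y_j]_\la$ and $j\|\one_Ay_j\|_2^2$ are bounded. So $y_j$ converges weakly in $H^1$ to the element $y$ of $H^1_A$ such that
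\[
(y,\psi)_\la-\al^{-1}V(y,\psi)=\la\bra{\phi,\psi}\qquad\text{for all }\psi\in H^1_A .
\]
The convergence is strong, because $[y_j]_\la^2\le\la\bra{\phi,y_j}\to\la\bra{\phi,y}=[y]_\la^2$. Hence $y^\al=y$ q.e.

Since $V(\phi,\cdot)=0$, the equation for $y$ says that $y-\phi=J_{1/\al}w$, where $w\in H^1_A$ is defined by $(w,\cdot)_\la=-E^0(\phi,\cdot)$. This $w$ does not depend on $\al$, and $[w]_\la^2\le E^0(\phi,\phi)$. On $\{\phi=1\}$ we have $\EE_xe^{-\la\tau}\le\phi(x)-y^\al(x)$, and the left side is continuous in $\al$ by Lemma \ref{lem:unif}(a). Proposition \ref{prop:max} now gives, for every $\gamma$ of finite energy,
\[
\int_{\{\phi=1\}}\sup_\al\EE_xe^{-\la\tau}\,\gamma(dx)\le4E^0(\phi,\phi)^{1/2}I_\la(\gamma)\xrightarrow[\la\to\infty]{}0 .
\]
The integrand decreases with $\la$, so it tends to $0$ q.e.\ on $\{\phi=1\}$. At such a point, $\sup_\al\PP_x(\tau\le s)\to0$ as $s\to0$.

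If $u(X^\al)$ is continuous, then $|u(X^\al_t)-c|\le2\eta$ for all $t<\tau$. This proves \eqref{eq:zero}, with $3\eta$ in place of $\eta$, for q.e.\ $x$ such that $|u(x)-c|\le\eta$ and $W(x)\le\ell$. There are only countably many triples $(c,\eta,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We no longer assume that $v$ is bounded. For each $\ell$ choose a compactly supported Lipschitz function $\chi_\ell$ equal to $1$ on $[0,\ell]$. Let $N$ be the union, over $k$ and $\ell$, of the following polar sets:
\begin{itemize}
\item the set $N_0$ associated with $v_\ell$;
\item the exceptional set of Lemma \ref{lem:zero} for $v_\ell$ and $u=\chi_\ell(W)G_k$;
\item the set of starting points from which this $u$ fails to be a.s.\ finite and continuous along the paths.
\end{itemize}
None of them depends on $e$. Let $x\notin N$.

Assertion (2) holds for each $v_\ell$ by Proposition \ref{prop:fdd}, with the same $g$. By \eqref{eq:local}, the functions $g^\al$ for $v_\ell$ approximate those for $v$, uniformly in $\al$ and locally uniformly in $x$. Since quasi-continuity is preserved by locally uniform limits, (2) holds for $v$. In the same way, the bound on $P^\al_t$ in Lemma \ref{lem:unif}(b) holds for $v$.

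For the field $v_\ell$ and $u=\chi_\ell(W)G_k$, Lemmas \ref{lem:positive} and \ref{lem:zero} show that $u(X^\al)$ is tight under $\PP_x$. So is $u(Y^\al)$, by Lemma \ref{lem:unif}(a) and the Cauchy--Schwarz inequality. By \eqref{eq:confine} and \eqref{eq:local}, each $G_k(Y^\al)$ is tight for the field $v$, and hence so is $G(Y^\al)$. The functions
\begin{equation}\label{eq:cyl}
\chi(G_0)\,\Psi(G_1,\dots,G_k),\qquad\chi\in C^1_c(\R),\ \Psi\in C^1_b(\R^k),
\end{equation}
belong to $\cF\cap L^\infty$. Their products at positive times determine the law of a continuous process. So (2) shows that the limit point is unique, and (1) follows.

The functions \eqref{eq:cyl} span a dense subspace of $L^2(G_*\mu)$. Under the hypothesis of (3) we therefore have $\cH=L^2(G_*\mu)$. The identity
\[
\EE\big[f_1(Z_{t_1})\cdots f_m(Z_{t_m})\big]=\tilde g(x)
\]
holds for functions of the form \eqref{eq:cyl}. By Lemma \ref{lem:unif}(b), both sides are continuous in each $f_i$ under bounded $L^2$-convergence, so it holds for all $f_i\in\cH\cap L^\infty$. Now $g$ is unchanged if we delete $f_m$ and replace $f_{m-1}$ by $f_{m-1}T_{t_m-t_{m-1}}f_m$. This is the Markov property.
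\end{proof}

\section{Two dimensional case}\label{sec:2d}

In this section $n=2$.

\begin{theorem}\label{th:plane}
The algebra $\cA$ is dense in $\cF$, so that $\cH=L^2(\Gamma,\pi_*\mu)$ and the form $(E,\cF)$ is regular. The semigroup $T_t$ induces a Feller semigroup on $C_0(\Gamma)$, associated with a conservative diffusion $Z$. If the law of $\pi(Y^\al_0)$ converges weakly to a probability measure $\nu$, then $\pi(Y^\al)$ converges in law in $C([0,\infty),\Gamma)$ to $Z$ with initial law $\nu$. In particular, $\pi(Y^\al)$ converges from every starting point.
\end{theorem}

We use Lebesgue's lemma in the following form. Let $w\in H^1(\R^2)$ be continuous, $x\in\R^2$ and $0<r<1$. There are discs $D,D'$ centred at $x$, with radii in $(r,\sqrt r)$, such that
\begin{equation}\label{eq:leb}
\underset{\partial D}{\osc}\,w\le\frac{C\|\nabla w\|_2}{|\log r|^{1/2}},\qquad
\max_{\partial D'}|w|\le\frac{C(\|\nabla w\|_2+r^{-1}\|w\|_2)}{|\log r|^{1/2}} .
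\end{equation}
Indeed, on almost every circle of radius $\rho$ we have $(\osc w)^2\le2\pi\rho\oint|\nabla w|^2$ and $\max w^2\le2(\osc w)^2+(\pi\rho)^{-1}\oint w^2$. Integrate these bounds against $d\rho/\rho$ over $(r,\sqrt r)$.

\begin{lemma}\label{lem:2d}
Assume that $v$ is bounded.
\begin{enumerate}
\item[(a)] For $f\in L^2\cap L^\infty$ and $\la>0$, $R^\al_\la f\to R_\la f$ uniformly. The limit is a limit of elements of $\cA$, both uniformly and in $H^1$.
\item[(b)] For $u\in\cA$, $\sup_\al\|\la R^\al_\la u-u\|_\infty\to0$ as $\la\to\infty$.
\item[(c)] For $u\in\cA$, \eqref{eq:zero} holds uniformly in $x\in\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the exit time of $X^\al$ from a disc $D$ of radius $\rho$. Lemma \ref{lem:unif}(b) gives $\PP_z(\tau>t)\le C\rho^2/t$ for all $z$, hence $\EE_z\tau\le C\rho^2$ by the Markov property. For $y=R^\al_\la f$, Dynkin's formula reads
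\[
y(z)=\EE_zy(X^\al_\tau)+\EE_z\int_0^\tau(f-\la y)(X^\al_t)\,dt .
\]
Thus $\osc_Dy\le\osc_{\partial D}y+C\|f\|_\infty\rho^2$. Since $\|\nabla y\|_2$ is bounded uniformly in $\al$, \eqref{eq:leb} provides a modulus of continuity for $y$ on $\R^2$ which is independent of $\al$. The convergence in $L^2$ is therefore uniform. The limit $y_0=R_\la f\in\cF$ is uniformly continuous and square integrable, so it vanishes at infinity. Its truncations $(y_0-\eps)^+-(-y_0-\eps)^+$ lie in $\cA$ and converge to it uniformly and in $H^1$.

(b) Let $y=\la R^\al_\la u$ and $w=y-u$. By \eqref{eq:res} and \eqref{eq:V}, $[w]_\la^2=-E^0(u,w)$. Hence $\|\nabla w\|_2\le C$ and $\|w\|_2\le C\la^{-1/2}$. Apply the second part of \eqref{eq:leb} to $w$ at a point $x$, with $r=\la^{-1/2}$. If $\tau$ is the exit time from $D'$, then
\[
y(x)=\EE_x\Big[\int_0^\tau\la e^{-\la t}u(X^\al_t)\,dt+e^{-\la\tau}y(X^\al_\tau)\Big].
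\]
It follows that
\[
|w(x)|\le\underset{D'}{\osc}\,u+\max_{\partial D'}|w|\le\underset{B(x,\la^{-1/4})}{\osc}\,u+C(\log\la)^{-1/2}.
\]
This tends to $0$ uniformly in $x$ and $\al$.

(c) Let $F\in\cA$ and $\la=1/s$. Put $y=\la R^\al_\la F$ and $\eps_F(s)=\sup_\al\|y-F\|_\infty$, which tends to $0$ with $s$ by (b). The process $y(X^\al_t)-\la\int_0^t(y-F)(X^\al_r)\,dr$ is a martingale. So for every stopping time $\tau\le s$,
\[
|\EE_xF(X^\al_\tau)-F(x)|\le3\eps_F(s).
\]
Applying this to $F=u$ and $F=u^2$ gives
\[
\EE_x\big(u(X^\al_\tau)-u(x)\big)^2\le3\eps_{u^2}(s)+6\|u\|_\infty\eps_u(s).
\]
Take for $\tau$ the minimum of $s$ and the first time at which $|u(X^\al_t)-u(x)|=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
The objects $\cF$, $\Gamma$ and $T_t$ are the same for $v$ and $v_\ell$. The initial laws are tight because $\pi$ is proper. By \eqref{eq:local} we may thus assume that $v$ is bounded.

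If $\psi\in\cF$ is orthogonal to $R_1(L^2\cap L^\infty)$ for $(\cdot,\cdot)_1$, then $\bra{f,\psi}=0$ for all $f\in L^2\cap L^\infty$, so $\psi=0$. By Lemma \ref{lem:2d}(a), $\cA$ is therefore dense in $\cF$.

Let $f_1,\dots,f_m\in\cA$. By \eqref{eq:key} and Lemma \ref{lem:2d}(a), $g^\al\to g$ uniformly and $g\in C_0(\Gamma)$. In particular $T_t$ maps $\cA$ into $C_0(\Gamma)$. On $\cH\cap L^\infty$ it is positive and contracts the uniform norm, being a limit of the $P^\al_t$. It therefore induces a semigroup of positive contractions of $C_0(\Gamma)$. By Lemmas \ref{lem:2d}(c) and \ref{lem:unif}(a), $\sup_\al\|P^\al_tu-u\|_\infty\to0$ as $t\to0$ for $u\in\cA$. So this semigroup is strongly continuous.

The estimates of Lemmas \ref{lem:positive} and \ref{lem:2d}(c) are uniform in the starting point. With Lemma \ref{lem:unif}(a) and \eqref{eq:confine}, they show that $\pi(Y^\al)$ is tight in $C([0,\infty),\Gamma)$. The uniform convergence of $g^\al$ gives $\EE\prod_if_i(Y^\al_{t_i})\to\int g\,d\nu$. Every limit point is thus the Markov process with semigroup $T_t$ and initial law $\nu$. In particular this process has continuous paths and infinite lifetime.
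\end{proof}

\section{Identification of the limiting process}\label{sec:iden}

In this section $n=2$, $h=1$ and $v=\nabla^\perp H$, where $H$ is locally Lipschitz and tends to infinity. By Theorem \ref{th:plane}, $\pi_H(Y^\al)$ converges to $\varrho(Z)$ from every point. It remains to compare $\Gamma$ with $\Gamma_H$ and to compute the generator of $Z$.

\begin{definition}
For a connected level set $\cC$ of $H$, let $\cA_\cC$ be the space of continuous functions in $H^1(\R^2)$ that are constant on each component of $\R^2\setminus\cC$. We call $\cC$ \emph{rigid} if $\cA_\cC=\{0\}$.
\end{definition}

A function $w\in\cA_\cC$ vanishes on the unbounded component, and its gradient vanishes off $\cC$. Since $\nabla H=0$ a.e.\ on $\cC$, we have $\cA_\cC\subset\cA$. A level set of zero area is rigid, so all but countably many are. A level set with empty interior and finitely many complementary components is rigid too, because $w(\cC)$ is then finite and connected. A level set with an interior point is never rigid.

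\begin{theorem}\label{th:rigid}
\begin{enumerate}
\item The restrictions to $\cC$ of the functions of $\cA$ are exactly those of the functions of $\R+\cA_\cC$. Thus two points of $\cC$ have the same image in $\Gamma$ if and only if $\cA_\cC$ does not separate them.
\item If every connected level set is rigid, then $\Gamma=\Gamma_H$, and $\pi_H(Y^\al)$ converges from every point to a Feller diffusion on $\Gamma_H$. This is the case if all level sets have zero area.
\item If $\cC$ is not rigid, there are two starting points in $\cC$ for which the limit laws of $\pi_H(Y^\al)$ differ.
\end{enumerate}
\end{theorem}

For the generator we suppose, in addition, that $H$ is $C^2$ and that $\Gamma_H$ is a finite graph. Its vertices are the connected level sets containing a critical point. An edge is an open interval $I_i$ of values $m$, which parametrizes closed curves $C_i(m)$. Set
\[
a_i=\oint_{C_i(m)}\frac{a\nabla H\cdot\nabla H}{|\nabla H|}\,dl,\qquad
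b_i=\oint_{C_i(m)}\frac{b\cdot\nabla H}{|\nabla H|}\,dl,\qquad
d_i=\oint_{C_i(m)}\frac{dl}{|\nabla H|}.
\]
The curves $C_i(m)$ are rigid, so a function $u$ on $\Gamma$ induces a function $u_i$ on $I_i$. If $I_i$ is incident to a vertex $\cC$, we write $i\sim\cC$. We denote by $u_i(\cC)$ the limit of $u_i$ at that end, and by $D_iu$ the derivative of $u_i$ in the direction away from $\cC$.

\begin{theorem}\label{th:gen}
Let $f\in C_c(\Gamma)$ and $\la\ge\la_0$. The resolvent $U_\la f$ is the unique $u\in\cF\cap C_0(\Gamma)$ such that, with $w=\la u-f$,
\begin{equation}\label{eq:edge}
(a_iu_i')'+b_iu_i'=d_iw_i\quad\text{on each edge},
\end{equation}
and, for each vertex $\cC$ and each $\phi\in\R+\cA_\cC$,
\begin{equation}\label{eq:glue}
\sum_{i\sim\cC}\phi_i(\cC)\lim_{m\to H(\cC)}a_iD_iu=\int_\cC\big(a\nabla u\cdot\nabla\phi-\phi\,b\cdot\nabla u+\phi w\big)\,dx .
\end{equation}
\end{theorem}

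\subsection{Proof of Theorem \ref{th:rigid}}

The first step below is close to the description of the level sets of Lipschitz functions in \cite{ABC}.

\begin{lemma}\label{lem:boundary}
Every $u\in\cA$ is constant on the boundary of each component $O$ of $\R^2\setminus\cC$.
\end{lemma}

\begin{proof}
We first show that, for a.e.\ $t$, $u$ is constant on each component of $H^{-1}(t)$. Let $u_j$ be mollifications of $u$. By the coarea formula,
\[
\int_\R\int_{H^{-1}(t)}\frac{|\nabla^\perp H\cdot\nabla u_j|}{|\nabla H|}\,dl\,dt=\int|\nabla^\perp H\cdot\nabla u_j|\,dx\longrightarrow0 .
\]
Along a subsequence, the inner integral tends to $0$ for a.e.\ $t$. Again by the coarea formula, for a.e.\ $t$ the set $H^{-1}(t)$ has finite length, and $H$ is differentiable with nonzero gradient at almost every point of it with respect to length. Call $t$ \emph{good} if it has all these properties.

A compact connected set of finite length is arcwise connected \cite[Lemma 3.12]{Fa}. So two points of the same component of a good level are joined in it by a rectifiable arc. Differentiating $H$ along the arc shows that its unit tangent is $\pm\nabla^\perp H/|\nabla H|$ a.e. The increment of $u_j$ along the arc is therefore bounded by the inner integral above. Since $u_j\to u$ uniformly, $u$ has the same value at the two points.

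Now let $p,q\in\partial O$ and $m=H(\cC)$. Take $p',q'\in O$ close to $p,q$, and join them by a path $\Lambda$ in $O$. Let $\cU$ be a bounded open neighbourhood of $\cC$, disjoint from $\Lambda$, with $\partial\cU\cap H^{-1}(m)=\varnothing$. Choose $0<t<\min_{\partial\cU}|H-m|$ such that $m+t$ and $m-t$ are good. The compact set $\cU\cap\{|H-m|=t\}$ separates $\cC$ from $\Lambda$.

If a compact subset of the plane separates two points, then so does one of its components \cite[Chapter V, \S14]{Ne}. As $\cC$ and $\Lambda$ are connected, one component separates $\cC$ from $\Lambda$. It meets both segments $[p,p']$ and $[q,q']$, and $u$ is constant on it. Letting $p'\to p$ and $q'\to q$ gives $u(p)=u(q)$.
\end{proof}

\begin{lemma}\label{lem:irred}
If $f\in\cA$, $f\ge0$ and $f\ne0$, then $U_\la f>0$ a.e.
\end{lemma}

\begin{proof}
The function $u=U_\la f$ is nonnegative and not zero. Test its equation with $\chi^2/(u+\eps)\in\cF$, where $\chi$ is a compactly supported Lipschitz function of $W$ equal to $1$ on a large ball. With $z=\log(u+\eps)$ we obtain
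\[
\int\chi^2a\nabla z\cdot\nabla z\le2\int\chi\,a\nabla z\cdot\nabla\chi-\int\chi^2b\cdot\nabla z+\la\int\chi^2 .
\]
So $\int\chi^2|\nabla z|^2$ is bounded independently of $\eps$. By Poincar\'e's inequality, $u$ cannot vanish on a subset of the ball of positive measure unless it vanishes a.e.\ on the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
(1) The product of a function of $\R+\cA_\cC$ with the function \eqref{eq:bump} lies in $\cA$ and has the same restriction to $\cC$. Conversely, let $u\in\cA$. Let $O_0$ be the unbounded component of $\R^2\setminus\cC$, let $O_1,O_2,\dots$ be the others, and let $c_j$ be the value of $u$ on $\partial O_j$. Put
\[
w=(u-c_0)\one_{\R^2\setminus O_0}-\sum_{j\ge1}(u-c_j)\one_{O_j}.
\]
Each term is continuous, compactly supported and in $H^1$, because $u-c_j$ vanishes on $\partial O_j$. The areas of the $O_j$, $j\ge1$, are summable, so their inradii tend to $0$. Since $u$ is uniformly continuous, the series converges uniformly. It also converges in $H^1$, since the $O_j$ are disjoint. Thus $w\in\cA_\cC$ and $u=c_0+w$ on $\cC$.

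(2) By (1), $\varrho$ is then a bijection. It is continuous and proper, hence a homeomorphism, and Theorem \ref{th:plane} applies.

(3) By Lemma \ref{lem:boundary}, the boundary of the open set $\pi(O_0)$ is the single point $c=\pi(\partial O_0)$. Let $\tau$ be the first time at which $Z$ enters $\pi(O_0)$. Since $O_0$ is a union of connected level sets, $\tau$ is a function of $\varrho(Z)$. Take $w\in\cA_\cC$ and $y\in\cC$ with $w(y)\ne0$. Since $w=0$ on $O_0$ and $Z$ is continuous, $\tau>0$ a.s.\ from $\pi(y)$.

Suppose that the law of $\varrho(Z)$ is the same from all points of $\pi(\cC)$. Then $\tau>0$ a.s.\ from $c$. From any point of $\pi(\cC)$ we have $Z_\tau=c$ on $\{\tau<\infty\}$. By the strong Markov property, $Z$ then stays outside $\pi(O_0)$ for a positive time after $\tau$, which contradicts the definition of $\tau$. So $\tau=\infty$ a.s., and $U_\la f=0$ on $\cC$ for every $f\in\cA$ supported in $O_0$. But $\cC$ has positive area because it is not rigid. This contradicts Lemma \ref{lem:irred}, applied to a bump function of $H$ supported at large values.
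\end{proof}

\subsection{Proof of Theorem \ref{th:gen}}

By Theorem \ref{th:plane}, $U_\la f\in\cF\cap C_0(\Gamma)$ and $\cA$ is dense in $\cF$. Hence $U_\la f$ is the unique $u\in\cF\cap C_0(\Gamma)$ such that $E(u,\phi)+\bra{w,\phi}=0$ for all $\phi\in\cA$. By the coarea formula this equation reads
\[
\sum_i\int_{I_i}\big(a_iu_i'\phi_i'-b_iu_i'\phi_i+d_iw_i\phi_i\big)dm
+\sum_\cC\int_\cC\big(a\nabla u\cdot\nabla\phi-\phi\,b\cdot\nabla u+\phi w\big)dx=0 .
\]
Test functions supported inside an edge give \eqref{eq:edge}. The functions $d_iw_i$ and $b_iu_i'$ are integrable near a vertex, since $w$ and $\nabla u$ are locally integrable in the plane. So \eqref{eq:edge} implies that $a_iu_i'$ has a limit there.

We may now integrate by parts on each edge. What remains is the sum, over the vertices, of the differences between the two sides of \eqref{eq:glue}. The term attached to $\cC$ depends only on the restriction of $\phi$ to $\cC$. By Theorem \ref{th:rigid}(1), these restrictions are those of $\R+\cA_\cC$. Multiplying by \eqref{eq:bump}, we can prescribe them independently at the different vertices. Thus the equation is equivalent to \eqref{eq:edge} and \eqref{eq:glue}.\qed

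\subsection{Local behavior}

For $a=\eps\,\mathrm{Id}$, the operator in \eqref{eq:edge} is the averaged operator of \cite[Theorem 4.1]{BvR}. At a vertex $\cC$ there are three cases.
\begin{itemize}
\item If $\cC$ has zero area, \eqref{eq:glue} is the Freidlin--Wentzell condition $\sum_i\lim a_iD_iu=0$, however degenerate the critical points are.
\item If $\cC$ has positive area and empty interior, it is rigid. Then \eqref{eq:glue} is the sticky condition $\sum_i\lim a_iD_iu=|\cC|\,w(\cC)$.
\item If $\cC$ has an interior, this interior is embedded in $\Gamma$, and there $Z$ is the diffusion \eqref{eq:sde} with $v=0$. The boundary of each complementary component is collapsed to a point, at which an edge is attached. For a disc around a minimum of $H$, this is the whiskered sphere of Sowers \cite{So}.
\end{itemize}

\begin{remark}
In the third case the limit is not the sticky diffusion on $\Gamma_H$ given in \cite[Theorems 3.11 and 4.1]{BvR}, even if the initial density is a function on $\Gamma_H$. To see this, take $e=0$ and $a=\eps\,\mathrm{Id}$. Let $f\in\cA$ be a nonnegative, nonzero function on $\Gamma_H$ that vanishes on $\cC$, and let $u=U_\la f$. The resolvent of that diffusion maps $f$ to the orthogonal projection $u^\flat$ of $u$, for $(\cdot,\cdot)_\la$, on the $H^1$ functions of $\pi_H$. So $\bra{f,u}-\bra{f,u^\flat}=[u-u^\flat]_\la^2$. In the interior of $\cC$ we have $\eps\Delta u=\la u>0$ a.e., by Lemma \ref{lem:irred}. Hence $u$ is not constant on $\cC$, and $\bra{f,u}>\bra{f,u^\flat}$.
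\end{remark}

\section{The exceptional set in higher dimension}\label{sec:sharp}

We now take $n\ge3$, $\sigma=\mathrm{Id}$, $h=1$ and $e=0$.

\begin{theorem}\label{th:sharp}
Let $\Sigma\subset\R^n$ be a compact polar set. There are a divergence-free field $v\in C_c^\infty(\R^n,\R^n)$ and a first integral $G\in C_c^\infty(\R^n)$ such that, for every $x\in\Sigma$,
\[
\EE_x\int_0^\infty e^{-t}G(Y^\al_t)\,dt
\]
has no limit as $\al\to0$. In particular, $G(Y^\al)$ does not converge in law from any point of $\Sigma$.
\end{theorem}

A compactly supported $v$ satisfies Assumptions \ref{ass}, with $W$ constant on a large ball. Together with Theorem \ref{th:main}, this shows that a compact set consists of exceptional points for some flow if and only if it is polar. For example, it can be a cube of dimension $n-2$.

The field will be a sum of fields with disjoint supports and very different amplitudes. The $k$-th of them catches the particle near $\Sigma$ and carries it to one of two distant regions, according to the parity of $k$.

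\subsection{Solid tori}

Call \emph{solid torus} a smooth compact domain $D\subset\R^n$ diffeomorphic to the product of $\mathbb T^{n-2}$ and a closed disc. Its boundary is a torus $\mathbb T^{n-1}$.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item[(a)] For each solid torus $D$ there is a smooth divergence-free field, supported in $D$, all of whose first integrals have a constant trace on $\partial D$.
\item[(b)] Let $\Omega\subset\cO$ be connected open sets. Any finite family of disjoint closed balls in $\Omega$ is contained in a solid torus $D\subset\Omega$ such that $\cO\setminus D$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take coordinates $(\theta,s)\in\mathbb T^{n-1}\times[0,1)$ on a collar of $\partial D$ in $D$, and let $j(\theta,s)$ be the density of Lebesgue measure. Let $\omega\in\R^{n-1}$ have rationally independent components. Let $\chi\in C^\infty(\R)$ be positive on $(0,1/2)$ and zero elsewhere. The field $\chi(s)j^{-1}\omega\cdot\partial_\theta$, extended by zero, is smooth and divergence-free. By Fourier expansion in $\theta$, a first integral depends only on $s$ for $0<s<1/2$.

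(b) The torus $\mathbb T^{n-2}$ embeds in a hyperplane. A tubular neighbourhood of it in $\R^n$, after scaling, is a solid torus $D^0$ which lies in a small ball of $\Omega$ and does not disconnect this ball. The compactly supported diffeomorphisms of $\Omega$ act transitively on ordered families of a given number of distinct points. So one of them sends interior points of $D^0$ to the centres of the given balls. Compose it with radial expansions supported in slightly larger disjoint balls. This gives a diffeomorphism $\Phi$, compactly supported in $\Omega$, such that $D=\Phi(D^0)$ contains the balls. Finally, $\cO\setminus D=\Phi(\cO\setminus D^0)$ is connected.
\end{proof}

\subsection{Construction of the first integrals}

Let $B_0$ be an open ball containing $\Sigma$. Let $G$ be smooth, with $0\le G\le1$, and with support a closed ball in $B_0\setminus\Sigma$. Put $u_0=(1-\Delta)^{-1}G$ and $\cO_0=B_0\setminus\supp G$. On $\cO_0$ we have $\Delta u_0=u_0>0$, so $u_0$ is not constant there. As $\Sigma$ is nowhere dense, there are open balls $A_0,A_1\subset\cO_0\setminus\Sigma$ and numbers $\vartheta\in\R$, $\delta>0$ such that
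\[
u_0>\vartheta+4\delta\ \text{ on }A_0,\qquad u_0<\vartheta-4\delta\ \text{ on }A_1 .
\]
Fix $\eta>0$ with $\eta+\eta^2/\delta^2<\min(|A_0|,|A_1|)$.

Suppose that $D_1,\dots,D_k$ are disjoint solid tori in $\cO_0\setminus\Sigma$, with fields $v_1,\dots,v_k$ given by Lemma \ref{lem:torus}(a). Let $\cO_k=\cO_0\setminus(D_1\cup\dots\cup D_k)$. Let $\cF_k$ be the space of the common first integrals of these fields in $H^1$, and let $u_k$ be the orthogonal projection of $u_0$ on $\cF_k$ in $H^1$.

The space $\cF_k$ is the space $\cF$ of any combination of $v_1,\dots,v_k$ with positive coefficients, and $u_k=R_1G$ for such a field. Thus $0\le u_k\le1$ by Proposition \ref{prop:L2}. Since $C_c^\infty(\cO_k)\subset\cF_k$, we also have $\Delta u_k=u_k$ in $\cO_k$.

\begin{lemma}\label{lem:induction}
The tori can be chosen so that, for all $k\ge1$, $\cO_k$ is connected,
\[
|D_k|+\|u_k-u_{k-1}\|_{H^1}\le\eta2^{-k},\qquad\text{and}\qquad(-1)^k(u_k-\vartheta)>\delta\ \text{ on }\Sigma .
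\]
\end{lemma}

\begin{proof}
Assume that $D_1,\dots,D_{k-1}$ have been constructed, and write $u=u_{k-1}$. Their union has measure at most $\eta$, and $\|u-u_0\|_2\le\eta$. By the choice of $\eta$ there is a point $p\in A_{k\bmod2}\cap\cO_{k-1}$ with $|u(p)-u_0(p)|<\delta$. Fix a connected open set $\cO'$, relatively compact in $\cO_{k-1}$, which contains $\Sigma\cup\{p\}$. The function $u$ is smooth on a neighbourhood of $\overline{\cO'}$. Below, $\rho$ is small and the constants $C$ do not depend on $\rho$.

\emph{Step 1: a thin connected neighbourhood.} We choose three functions in $C_c^\infty(\cO')$ with values in $[0,1]$. Since $\Sigma$ is polar, there is $\zeta_1$ equal to $1$ on a finite union of open balls covering $\Sigma$, with $\|\zeta_1\|_{H^1}^2\le\rho^n$. Join the centres of these balls to $p$ by polygonal lines in $\cO'$. These lines are polar because $n\ge3$, so there is $\zeta_2$ equal to $1$ near them, with $\|\zeta_2\|_{H^1}^2\le\rho^n$. Let $\zeta_3$ be equal to $1$ on $B(p,2\rho)$ and supported in $B(p,3\rho)$, with $|\nabla\zeta_3|\le C/\rho$.

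Let $\zeta=\max(\zeta_1,\zeta_2,\zeta_3)$, and let $\Omega$ be the component of the interior of $\{\zeta=1\}$ that contains $p$. Then $\Omega\supset\Sigma\cup B(p,2\rho)$. Since $|u-u(p)|\le C\rho$ on the support of $\zeta_3$,
\begin{equation}\label{eq:thin}
|\Omega|\le C\rho^n,\qquad\|\zeta\,(u-u(p))\|_{H^1}^2\le C\rho^n .
\end{equation}

\emph{Step 2: the torus.} Let $\beta_t$ be the Brownian motion with generator $\Delta$. Choose $t\in(0,\delta/3)$ so small that, from any point of $\Sigma$, it leaves $\Omega$ before time $t$ with probability less than $\delta/3$. A closed polar set has measure zero and does not disconnect $\Omega$. By Vitali's covering theorem, finitely many disjoint closed balls in $\Omega\setminus\Sigma$, one of which is $\bar B(p,\rho)$, cover $\Omega$ up to a set of measure at most $t^{n/2}\delta/3$. Apply Lemma \ref{lem:torus}(b) to these balls and to $\Omega\setminus\Sigma\subset\cO_{k-1}$, and call the resulting torus $D_k$.

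The function $u-\zeta(u-u(p))$ is constant on $D_k$ and equals $u$ near the earlier tori, so it lies in $\cF_k$. Since $u_k$ is also the projection of $u$ on $\cF_k$, \eqref{eq:thin} gives
\[
|D_k|+\|u_k-u\|_{H^1}^2\le C\rho^n .
\]
This proves the first inequality of the lemma for small $\rho$.

\emph{Step 3: the value on the torus.} Let $c\in[0,1]$ be the trace of $u_k$ on $\partial D_k$. Let $\hat u\in H^1$ be equal to $c$ on $D_k$ and to $u_k$ elsewhere. Then
\[
\|\nabla(\hat u-u)\|_2^2\le\|\nabla(u_k-u)\|_2^2+\int_{D_k}|\nabla u|^2\le C\rho^n .
\]
On $B(p,\rho)$ we have $|\hat u-u|\ge|c-u(p)|-C\rho$. Sobolev's inequality therefore gives
\[
\rho^{n-2}\big((|c-u(p)|-C\rho)^+\big)^2\le C\rho^n .
\]
Hence $|c-u(p)|\le C\rho$, which is less than $\delta$ for small $\rho$.

\emph{Step 4: the values on $\Sigma$.} The function $u_k$ solves $\Delta u_k=u_k$ in $\Omega\setminus D_k$. It is continuous up to the smooth boundary $\partial D_k$, where it equals $c$. Let $\tau$ be the minimum of $t$ and the exit time of $\beta$ from $\Omega\setminus D_k$. For $x\in\Sigma$ we have $u_k(x)=\EE_x[e^{-\tau}u_k(\beta_\tau)]$.

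The density of $\beta_t$ is at most $t^{-n/2}$. So, with probability at least $1-2\delta/3$, the path stays in $\Omega$ up to time $t$ and $\beta_t\in D_k$. On this event $\beta_\tau\in\partial D_k$. Hence $|u_k(x)-c|\le t+2\delta/3\le\delta$.

Altogether $|u_k-u_0(p)|<3\delta$ on $\Sigma$. Since $p\in A_{k\bmod2}$, this proves the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

We choose amplitudes $\eps_k>0$ and numbers $\al_k\downarrow0$ by induction, starting with $\eps_1=1$. Let $\eps>0$ be a small constant. Given $\eps_1,\dots,\eps_k$, consider the field $w_k=\sum_{j\le k}\eps_jv_j$. For this field, $R^\al_1G\to u_k$ in $H^1$ by Proposition \ref{prop:L2}. Both functions solve $\Delta u=u$ in $\cO_k\supset\Sigma$, so the convergence is uniform on $\Sigma$. Choose $\al_k<1/k$, smaller than the previous $\al_j$, such that $|R^{\al_k}_1G-u_k|<\delta/4$ on $\Sigma$. Then choose $\eps_{k+1}$ with
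\[
\eps_{k+1}\|v_{k+1}\|_{C^{k+1}}\le2^{-k-1}\eps\,\al_k .
\]

The field $v=\sum_k\eps_kv_k$ is smooth, divergence-free and supported in $\bar B_0$. It vanishes on the support of $G$, so $G$ is a first integral. Moreover $\|v-w_k\|_\infty/\al_k\le\eps$. By Lemma \ref{lem:unif}(a), replacing $w_k$ by $v$ changes $R^{\al_k}_1G$ by at most $C\eps$, which is less than $\delta/4$ if $\eps$ is small. By Lemma \ref{lem:induction}, for the field $v$ we obtain
\[
(-1)^k\Big(\EE_x\int_0^\infty e^{-t}G(Y^{\al_k}_t)\,dt-\vartheta\Big)>\frac\delta2
\qquad\text{for all }x\in\Sigma\text{ and }k\ge1 .
\]
This proves the theorem.\qed

\end{document}
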